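\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Infinitely many sign-changing solutions with arbitrary prescribed mass for NLS beyond the Sobolev exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For $\mu>0$ and a bounded domain $\Omega\subset\R^N$, we look for pairs $(u,\la)\in H_0^1(\Omega)\times\R$ with
\[
-\Delta u+\la u=|u|^{p-2}u\ \text{ in }\Omega,\qquad \int_\Omega u^2dx=\mu .
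\]
Infinitely many solutions are known to exist for every $\mu$ when $p\le 2^*$. On a ball with $p\geq2^*$, the masses of classical radial solutions are known to be bounded. We prove that on the ball, in every dimension $N\ge3$, every mass is nevertheless attained by infinitely many classical sign-changing solutions for all $p$ below an explicit exponent $p_N>2^*$. This exponent does not tend to $2$ as $N\to\infty$: it is $5$ for even $N$, $26/7$ for odd $N\ge5$, and $(7+\sqrt{33})/2$ for $N=3$. On an arbitrary bounded domain, for $2+4/N<p\le2^*$, we show that the least Morse index of a solution of mass $\mu$ has the exact order $\mu^{N(p-2)/4}$ as $\mu\to+\infty$.

\medskip
\noindent\textbf{Key Words:} Sign-changing solutions; prescribed mass; Sobolev supercritical exponent; Morse index.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

On $\R^N$, two exponents govern the equation $-\Delta u+\la u=|u|^{p-2}u$ with $\la>0$. The first is $p_c:=2+4/N$: if $p\neq p_c$, any solution can be rescaled to have any given mass. The second is $2^*:=2N/(N-2)^+$: if $p\ge2^*$, the Pohozaev identity excludes classical solutions of finite energy.

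On a bounded domain $\Omega$ there is no scaling, and it is a real question for which $\mu>0$ the problem
\begin{equation}\label{P}
-\Delta u+\la u=|u|^{p-2}u\ \text{ in }\Omega,\qquad u\in H_0^1(\Omega)\cap L^p(\Omega),\qquad \int_\Omega u^2dx=\mu
\end{equation}
has a real solution $u$ for some $\la\in\R$. Its energy is $E(u)=\frac12\int_\Omega|\nabla u|^2dx-\frac1p\int_\Omega|u|^pdx$. For $p_c\le p<2^*$, positive solutions on the ball have bounded mass \cite{NTV}. So do solutions of bounded Morse index on $C^1$ domains \cite{PV}.

Song and Zou \cite[Theorem 1.1]{SZ} found infinitely many sign-changing solutions on $C^1$ domains, for all $\mu$ if $p<p_c$ and for small $\mu$ if $p=p_c$. For $p_c<p<2^*$ they found any given finite number of them when $\mu$ is small enough; see also \cite{GW}. Soave \cite{So} then obtained infinitely many radial solutions on the ball for all $\mu$ and $p<2^*$. The strongest result we know is due to Wang and Chang \cite{WC}: on Lipschitz domains there are infinitely many sign-changing solutions for all $\mu$ and $p_c\le p\le2^*$.

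Soave \cite[Remark 1.2(i)]{So} asked whether every mass is attained on the ball when $p\ge 2^*$. The case $p=2^*$ is covered by \cite{WC}. Among classical radial solutions the answer is negative for all $p\ge2^*$, by a theorem of Wang and Yin \cite{WY}. This leaves the following questions.
\begin{itemize}
\item[\textbf{(Q1)}:] On the ball, is every mass attained, and by infinitely many solutions, when $p>2^*$?
\item[\textbf{(Q2)}:] On a general domain, how large a mass can a solution of Morse index at most $k$ carry?
\end{itemize}

Our main result answers (Q1) affirmatively in a supercritical range in every dimension. Put
\[
p_3:=\frac{7+\sqrt{33}}2\approx6.37,\qquad p_N:=5\ \ (N\ge4\text{ even}),\qquad p_N:=\frac{26}7\ \ (N\ge5\text{ odd}).
\]
Note that $p_N>2^*$ for all $N\ge3$.

\begin{theorem}\label{thmball}
Let $N\ge3$, $\Omega=B_1$, $2<p<p_N$ and $\mu>0$. For every sufficiently large integer $m$, \eqref{P} has a non-radial sign-changing solution $u_{\mu,m}\in C^2(\overline{B_1})$, with $\la=\la_{\mu,m}$, such that
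\[
m^2\le-\la_{\mu,m}\le\frac2\mu E(u_{\mu,m})\le5m^2 .
\]
In particular, there are infinitely many such solutions and their energies are unbounded.
\end{theorem}

Compared with \cite{So,SZ,WC}, Theorem \ref{thmball} has the following features.
\begin{itemize}
\item The exponent may be Sobolev supercritical, while the mass is arbitrary.
\item The range of $p$ does not shrink as $N\to\infty$, although $2^*\to2$. It contains the nonlinearity $|u|u$ in all dimensions and the cubic nonlinearity in all even dimensions.
\end{itemize}

Next we answer (Q2). No regularity of $\partial\Omega$ is needed.

\begin{theorem}\label{thmindex}
Let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain, $p_c<p<\infty$ and $\alpha:=\frac4{N(p-2)}$.
\begin{itemize}
\item[(i)] Every solution of \eqref{P} satisfies $\mu\le C(N,p)\,|\Omega|^{1-\alpha}\ind(u)^\alpha$.
\item[(ii)] If $p\le2^*$, there are $c,k_0>0$ such that, for all integers $k\ge k_0$ and all $0<\mu\le ck^\alpha$, \eqref{P} has a sign-changing solution with $\ind(u)\le k$.
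\end{itemize}
\end{theorem}

Part (i) turns the boundedness theorem of \cite{PV}, for $p>p_c$, into an explicit inequality, and (ii) shows that its exponent is optimal for $p\le 2^*$. The proof of (ii) is a quantitative variant of the Galerkin and Morse index scheme of \cite{WC}.

We now describe the proof of Theorem \ref{thmball}. We truncate the nonlinearity at a height $M$, and the difficulty is to show that a min-max solution stays below $M$. When $p>2^*$, a high and narrow peak costs almost no energy, so an energy bound does not by itself exclude it. We work with functions that change sign under a rotation by $\pi/m$. Rotational symmetries of high order were used for subcritical $p$ in \cite{PV,So}, and spectral gaps were used to reach large masses in \cite{GW}.

For $N\ge4$ we rotate all complex coordinates simultaneously. The first eigenspace is then built from holomorphic polynomials and lies below a spectral gap of size at least $2m$. As in the work of Ryll and Wojtaszczyk \cite{RW}, it contains very flat functions, and we select the min-max level that detects them. Its projector is local, and this forbids peaks whatever their energy (Proposition \ref{propapriori}). The eigenspace is an analogue of the lowest Landau level, and a related $L^\infty$ estimate appears in superconductivity \cite{FH}. For $N=3$ we use instead the Morse index scheme of \cite{WC} at a carefully chosen level, together with a spectral cluster bound.

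\begin{remark}
We do not settle (Q1) for $p\ge p_N$, nor its analogue on general domains, and we do not claim that $p_N$ is optimal. For $N\ge4$ and $p=p_N$, Proposition \ref{prophigh} still gives infinitely many solutions for each small mass.
\end{remark}

Section \ref{secpre} contains preliminary material. Section \ref{seclin} studies the first eigenspace in the symmetry class. Theorem \ref{thmball} is proved in Section \ref{sechigh} for $N\ge4$ and in Section \ref{secthree} for $N=3$. Theorem \ref{thmindex} is proved in Section \ref{secindex}.

\medskip
\noindent\textbf{Notations}
\begin{itemize}
\item $q:=p/(p-2)$, $\|\cdot\|_r$ is the $L^r$ norm, and $S_\mu:=\{u\in H_0^1:\|u\|_2^2=\mu\}$.
\item $B_s(x)$ is the open ball of radius $s$ about $x$, and $B_1=B_1(0)$. Polar coordinates are $x=r\omega$.
\item $\la_k(\Omega)$ and $\phi_k$ are the Dirichlet eigenvalues and orthonormal eigenfunctions. In the proofs, $\La$ stands for $-\la$.
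\item $\ind(u)$ is the supremum of the dimensions of subspaces of $H_0^1\cap L^p$ on which the form
$Q_u(v):=\int(|\nabla v|^2+\la v^2-(p-1)|u|^{p-2}v^2)$ is negative definite.
\item $c,C$ are positive constants independent of $m$, and $m$ is always assumed large.
\end{itemize}

\section{Preliminary}\label{secpre}

We recall the mean value inequality \cite[Theorem 9.20]{GT}: if $0\le g\in C^{1,1}$ and $\Delta g\ge-Ks^{-2}g$ in $B_s(x)$, then
\begin{equation}\label{mv}
g(x)\le C(N,K)\,s^{-N}\int_{B_s(x)}g .
\end{equation}
It also holds on geodesic balls of $\s^{N-1}$ of radius $s\le1$, with $s^{1-N}$ in place of $s^{-N}$.

The next lemma is classical; compare \cite{BL1} and \cite[Proposition A.1]{WC}.

\begin{lemma}\label{lemselect}
Let $S$ be a sphere centered at $0$ in a finite-dimensional Euclidean space, $Y$ a $k$-dimensional subspace, and $\Phi\in C^2(S)$ even. Then $\Phi$ has a critical point $u$ with $\Phi(u)\le\max_{S\cap Y}\Phi$ at which the Hessian has at most $k-1$ negative and at least $k-1$ nonpositive eigenvalues.
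\end{lemma}

\begin{proof}
View $\Phi$ on the projective space, and suppose first that it is a smooth Morse function. A sublevel set above the level $\max_{S\cap Y}\Phi$ contains a projective subspace of dimension $k-1$, whose mod $2$ homology class is nonzero in the whole space. By the Morse inequalities, this sublevel set contains a critical point of index $k-1$. In general, approximate $\Phi$ in $C^2$ by Morse functions and pass to the limit.
\end{proof}

Given $M>0$, define the truncated nonlinearity $f$ by $f(0)=0$ and $f'(s)=(p-1)\min\{|s|,M\}^{p-2}$. Set
\[
b:=(p-1)M^{p-2},\qquad F(s):=\int_0^sf,\qquad G(s):=f(s)s-2F(s).
\]
The function $f$ is odd, increasing, and convex on $[0,\infty)$. By differentiation one checks that
\begin{equation}\label{f}
0\le\frac{f(s)}s\le b,\qquad f(s)^2\le2bF(s),\qquad f(s)s\le pF(s)\le|s|^p,\qquad G(s)\ge\frac1q\min\{|s|,M\}^p .
\end{equation}

Let $N\ge3$ and $n:=\lfloor N/2\rfloor$. Write $x=(z,y)\in\mathbb C^n\times\R^{N-2n}$ and $\Ro_\theta x:=(e^{i\theta}z,y)$. Our symmetry class is
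\[
X_m:=\{u\in H_0^1(B_1):u\circ\Ro_{\pi/m}=-u\}.
\]
Its nonzero elements are sign-changing and non-radial. Let $\langle g\rangle(x)$ be the mean of $g(\Ro_\theta x)$ over $\theta$. For $u\in X_m$, the Fourier series of $\theta\mapsto u(\Ro_\theta x)$ contains only odd multiples of $m$. Hence, with $\nabla_T$ the part of the gradient tangent to the spheres $|x|=r$,
\begin{equation}\label{wirt}
m^2\langle u^2\rangle\le|z|^2\langle|\nabla_Tu|^2\rangle,\qquad m^2\int\frac{u^2}{r^2}\le\int|\nabla u|^2 .
\end{equation}

The functional $I(u):=\frac12\int|\nabla u|^2-\int F(u)$ is even and coercive on $X_m\cap S_\mu$. It satisfies the Palais--Smale condition there, because $f$ is Lipschitz. As $f$ is odd, symmetric criticality and elliptic regularity show that its critical points belong to $C^2(\overline{B_1})$ and satisfy, for some $\La\in\R$,
\begin{equation}\label{T}
-\Delta u=\La u+f(u),\qquad 2I(u)=\La\mu+\int G(u).
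\end{equation}
If $\|u\|_\infty\le M$, then $u$ solves \eqref{P} with $\la=-\La$, and $E(u)=I(u)$.

\begin{lemma}\label{lemrho}
Let $0\ne u\in X_m\cap C^2(\overline{B_1})$ solve $-\Delta u=Uu$, where $U\le m^2+a$ and $0<a\le8m^2$. Extend $u$ by zero and put $\rho:=\langle u^2\rangle$. Then $\Delta\rho\ge-2a\rho$, every maximum point of $\rho$ satisfies $|z|\ge1/3$, and $\|u\|_\infty^2\le C\max\rho$.
\end{lemma}

\begin{proof}
Both $u^2$ and $\rho$ are in $C^{1,1}(\R^N)$. By \eqref{wirt}, in $B_1\cap\{z\neq0\}$,
\[
\tfrac12\Delta\rho=\langle|\nabla u|^2-Uu^2\rangle\ge\bigl(m^2|z|^{-2}-m^2-a\bigr)\rho .
\]
Since $\rho=0$ on $\{z=0\}$, this gives the first two claims. For $x\in B_1$ and $0\le\theta\le\pi/m$ we have $B_{1/m}(x)\subset\Ro_\theta B_{5/m}(x)$. Apply \eqref{mv} to $u^2$ and average over these $\theta$ to get
\[
u(x)^2\le Cm^N\int_{B_{1/m}(x)}u^2\le Cm^N\int_{B_{5/m}(x)}\rho\le C\max\rho .\qedhere
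\]
\end{proof}

\section{The first eigenspace in the symmetry class}\label{seclin}

A spherical harmonic that changes sign under $\Ro_{\pi/m}$ has degree at least $m$. Those of degree $m$ are exactly the functions $\operatorname{Re}P(z)$, with $P$ a homogeneous holomorphic polynomial of degree $m$. Thus the first eigenvalue of $-\Delta$ on $X_m$ is
\begin{equation}\label{Lam}
\La_m=\min\Bigl\{\int_0^1\Bigl(g'^2+\frac{m(m+N-2)}{r^2}g^2\Bigr)r^{N-1}dr:\ g(1)=0,\ \int_0^1g^2r^{N-1}dr=1\Bigr\}.
\end{equation}
Let $R\ge0$ be the minimizer, and let $\zeta$ denote the $\mathbb C^n$-component of $\omega\in\s^{N-1}$. The first eigenspace is
\[
H=\{R(r)\operatorname{Re}P(\zeta)\},\qquad D:=\dim H=2\binom{m+n-1}{n-1}\ge cm^{n-1}.
\]
Let $\Pi$ be the $L^2$-projector onto $H$, with kernel $\Pi(x,x')$, and put $\A(\varphi):=\int(|\nabla\varphi|^2-\La_m\varphi^2)$.

In terms of Bessel zeros, $\La_m=j_{\nu,1}^2$ with $\nu=m+N/2-1$. By interlacing, $j_{\nu,2}>j_{\nu+1,1}$. So the other eigenvalues on $X_m$ are at least $\La_{m+1}$, which exceeds $\La_m+2m$ by \eqref{Lam}. Therefore
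\begin{equation}\label{gap}
\A(\varphi)=\A(\varphi-\Pi\varphi)\ge2m\|\varphi-\Pi\varphi\|_2^2,\qquad\varphi\in X_m .
\end{equation}

\begin{lemma}\label{lemR}
We have $m^2+m\le\La_m\le m^2+Cm^{4/3}$, $\ \max R\le Cm^{1/3}$ and $\int_0^1Rr^{N-1}dr\le Cm^{-1/3}$.
\end{lemma}

\begin{proof}
The lower bound on $\La_m$ is clear. The upper bound follows by testing \eqref{Lam} with a bump supported in $[1-m^{-2/3},1]$. Write $d\varsigma=r^{N-1}dr$. Since
\[
m(m+N-2)r^{-2}-\La_m\ge m^2(1-r)-Cm^{4/3},
\]
testing the equation of $R$ with $R$ and then with $(1-r)R$ yields
\begin{gather*}
\int R'^2d\varsigma+m^2\int(1-r)R^2d\varsigma\le Cm^{4/3},\\
m^2\int(1-r)^2R^2d\varsigma\le Cm^{4/3}\int(1-r)R^2d\varsigma+\int|RR'|d\varsigma\le Cm^{2/3}.
\end{gather*}
Thus $\int(1+m^{4/3}(1-r)^2)R^2d\varsigma\le C$, and the Cauchy--Schwarz inequality gives $\int R\,d\varsigma\le Cm^{-1/3}$. At a maximum point of $R$ the equation forces $m^2/r^2\le\La_m$, so $r\ge1/2$. Hence $\max R^2\le2\int_{1/2}^1|RR'|dr\le Cm^{2/3}$.
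\end{proof}

On $\s^{N-1}$ let $d(\omega,\omega'):=\min_\theta|\Ro_\theta\omega-\omega'|$ be the distance between orbits. Each orbit is a circle of radius at most $1$, so
\begin{equation}\label{tube}
|\{\omega':d(\omega,\omega')\le s\}|\le Cs^{N-2},\qquad s>0 .
\end{equation}
Put $\gamma_m:=m^{\frac23+\frac{N-2}2}$.

\begin{lemma}\label{lemkernel}
We have $\Pi(x,x)\le C\gamma_m$. Moreover, there is $\eta=\eta(N)\in(0,1]$ such that
\begin{equation}\label{schur}
\sup_x\int_{B_1}|\Pi(x,x')|\bigl(e^{\eta\sqrt m\,d(\omega,\omega')}-1\bigr)dx'\le\frac14 .
\end{equation}
\end{lemma}

\begin{proof}
By unitary invariance, the reproducing kernel in $L^2(\s^{N-1})$ of the homogeneous holomorphic polynomials of degree $m$ is $c_m(\zeta\cdot\overline{\zeta'})^m$. Here $c_m^{-1}=\int_{\s^{N-1}}|\zeta_1|^{2m}\ge cm^{-(N-2)/2}$. Hence
\[
\Pi(x,x')=2c_mR(r)R(r')\operatorname{Re}(\zeta\cdot\overline{\zeta'})^m .
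\]
Write $\omega=(\zeta,y)$ and $\omega'=(\zeta',y')$, with $y=y'=0$ if $N$ is even. Then $|\zeta\cdot\overline{\zeta'}|+|yy'|\le1$, and so
$d^2=2-2|\zeta\cdot\overline{\zeta'}|-2yy'\le4(1-|\zeta\cdot\overline{\zeta'}|)$. It follows that
\[
|\Pi(x,x')|\le Cm^{(N-2)/2}R(r)R(r')\,e^{-md^2/4}.
\]
The first claim follows from Lemma \ref{lemR}. By the same lemma, \eqref{tube} and the inequality $e^{\eta s}-1\le\eta e^s$, the integral in \eqref{schur} is at most $C\eta$.
\end{proof}

Fix this $\eta$. Given a center $\omega_0\in\s^{N-1}$, we use exponential weights in the manner of Combes and Thomas \cite{CT}:
\[
\chi(r\omega):=e^{-\eta\sqrt m\,d(\omega,\omega_0)},\qquad\xi:=\sqrt\chi .
\]
They are $\Ro_\theta$-invariant and $|\nabla\xi|^2\le m\xi^2/(4r^2)$. By \eqref{wirt}, multiplication by $\xi$ preserves $X_m$. By \eqref{schur} and the Schur test,
\begin{equation}\label{conj}
\|\xi\Pi\xi^{-1}-\Pi\|_{L^2\to L^2}\le\tfrac14 .
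\end{equation}
The next lemma says that the nonlinearity stays locally positive after projection. It needs no upper bound on $p$.

\begin{lemma}\label{lemlocal}
For all $v\in H$ and all centers $\omega_0$,
\[
\int\chi f(v)v\le2\int\chi v\,\Pi f(v),\qquad\int\chi|v|\le C\gamma_m^{-1/2}\|\xi v\|_2 .
\]
\end{lemma}

\begin{proof}
Since $v=\Pi v$ and the kernel is symmetric,
\[
\int\chi f(v)v-\int\chi v\,\Pi f(v)=\iint\Pi(x,x')\bigl(\chi(x)-\chi(x')\bigr)f(v(x))\,v(x')\,dx\,dx' .
\]
As $f$ is odd and increasing, $|f(s)s'|\le f(s)s+f(s')s'$. Also,
\[
|\chi(x)-\chi(x')|\le\min\{\chi(x),\chi(x')\}\bigl(e^{\eta\sqrt m\,d(\omega,\omega')}-1\bigr).
\]
By \eqref{schur}, the double integral is at most $\frac12\int\chi f(v)v$. This proves the first inequality.

For the second, write $v=R(r)Y(\omega)$. Lemma \ref{lemR} and the Cauchy--Schwarz inequality on the sphere give $\int\chi|v|\le Cm^{-1/3}(\int_{\s^{N-1}}\chi)^{1/2}\|\xi v\|_2$. By \eqref{tube}, $\int_{\s^{N-1}}\chi\le Cm^{-(N-2)/2}$.
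\end{proof}

\begin{lemma}\label{lemflat}
Let $\beta:=\frac23$ for even $N$ and $\beta:=\frac76$ for odd $N$. There is $v_0\in H\cap S_\mu$ with $\|v_0\|_p^p\le C(N,p)\,\mu\,(\mu m^\beta)^{(p-2)/2}$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_D$ be an orthonormal basis of $H$, and let $v=\sqrt{\mu/D}\sum\pm e_i$ with independent random signs. Then $v\in S_\mu$. By Khintchine's inequality and $\int\Pi(x,x)dx=D$, the mean of $\|v\|_p^p$ is at most
\[
C(\mu/D)^{p/2}\int\Pi(x,x)^{p/2}dx\le C\mu\,(\mu\gamma_m/D)^{(p-2)/2}.
\]
Finally, $\gamma_m/D\le Cm^{\frac23+\frac{N-2n}2}=Cm^\beta$.
\end{proof}

\section{Sign-changing solutions in dimension $N\ge4$}\label{sechigh}

In this section the constants depend only on $N$ and $p$. We fix the height $M$ by requiring $b=\delta m$, where $\delta\in(0,\frac12]$ will be chosen in Proposition \ref{propapriori}.

\subsection{An a priori bound}

\begin{lemma}\label{lemsup}
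Let $0\ne u\in X_m\cap C^2(\overline{B_1})$ solve $-\Delta u=Uu$ with $U\le\La_m+m$. Then there is a center $\omega_0$ such that $\|u\|_\infty^2\le C\gamma_m\|\xi u\|_2^2$.
\end{lemma}

\begin{proof}
Let $\rho=\langle u^2\rangle$ and $\sigma(\omega):=\int_0^1\rho(r\omega)r^{N-3}dr$. Lemma \ref{lemrho} applies with $a=Cm^{4/3}$. Use \eqref{mv} at a maximum point $x_1$ of $\rho$, with $s=m^{-2/3}$. Since $|x_1|\ge1/3$, the radial projection of $B_s(x_1)$ has area at most $Cs^{N-1}$. Thus
\begin{equation}\label{sup1}
\|u\|_\infty^2\le C\rho(x_1)\le Cm^{2/3}\max\sigma .
\end{equation}

Let $\Delta_{\s}$ be the Laplacian in $\omega$. Along each ray, the equation and \eqref{Lam} give
\[
\int_0^1u\,\Delta_{\s}u\,r^{N-3}dr=\int_0^1(u_r^2-Uu^2)r^{N-1}dr\ge-m(m+N-1)\int_0^1u^2r^{N-3}dr .
\]
Together with \eqref{wirt}, this shows that, for $\zeta\neq0$,
\[
\tfrac12\Delta_{\s}\sigma\ge\bigl(m^2|\zeta|^{-2}-m^2-(N-1)m\bigr)\sigma\ge-(N-1)m\sigma .
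\]
Let $\omega_0$ be a maximum point of $\sigma$. The first inequality forces $|\zeta|\ge1/2$ at $\omega_0$. So the geodesic ball of radius $m^{-1/2}$ about $\omega_0$ has at least $c\sqrt m$ disjoint images under the rotations $\Ro_\theta$. On each of them $\chi\ge e^{-1}$. The mean value inequality on the sphere and the invariance of $\sigma$ yield
\begin{equation}\label{sup2}
\max\sigma\le Cm^{(N-2)/2}\int_{\s^{N-1}}\chi\sigma=Cm^{(N-2)/2}\int_{B_1}\frac{\chi u^2}{r^2}.
\end{equation}
Finally, \eqref{wirt} and the equation tested with $\chi u$ give
\[
m^2\int\frac{\chi u^2}{r^2}\le\int|\nabla(\xi u)|^2=\int U\chi u^2+\int|\nabla\xi|^2u^2\le2m^2\int\chi u^2+\frac m4\int\frac{\chi u^2}{r^2}.
\]
Hence $\int\chi u^2/r^2\le4\|\xi u\|_2^2$, and we conclude by \eqref{sup1} and \eqref{sup2}.
\end{proof}

\begin{proposition}\label{propapriori}
There is $\delta=\delta(N,p)\in(0,\frac12]$ with the following property. If $b=\delta m$, $0\le t\le\delta b$, and $u\in X_m$ solves $-\Delta u=(\La_m-t)u+f(u)$, then $\|u\|_\infty\le M$.
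\end{proposition}

\begin{proof}
Suppose $\|u\|_\infty>M$. Take the center given by Lemma \ref{lemsup} and put $K:=\|\xi u\|_2$. Then
\begin{equation}\label{MK}
M\gamma_m^{-1/2}\le CK,
\end{equation}
with $C$ independent of $\delta$. Write $v=\Pi u$, $w=u-v$ and $h=f(u)-tu$. We have
\[
-\Delta w-\La_mw=h,\qquad|h|\le b|u|,\qquad\Pi f(u)=tv .
\]

\emph{Step 1: $w$ is locally small.} Let $\varphi=\xi w$. Test the equation of $w$ with $\chi w$, and use \eqref{wirt} and $\La_m\le2m^2$:
\[
\A(\varphi)=\int\chi hw+\int|\nabla\xi|^2w^2\le bK\|\varphi\|_2+\frac1{4m}\A(\varphi)+\frac m2\|\varphi\|_2^2 .
\]
Since $\Pi w=0$, we have $\Pi\varphi=(\Pi-\xi\Pi\xi^{-1})\varphi$. So \eqref{gap} and \eqref{conj} give $\A(\varphi)\ge\frac{15}8m\|\varphi\|_2^2$. It follows that $m\|\varphi\|_2\le bK$, and therefore
\[
\|\xi w\|_2\le\delta K,\qquad K/2\le\|\xi v\|_2\le2K .
\]

\emph{Step 2: an upper bound.} We have $\Pi f(v)=tv+\Pi(f(v)-f(u))$. By \eqref{conj},
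\[
\|\xi\Pi(f(v)-f(u))\|_2\le2b\|\xi w\|_2\le2\delta bK .
\]
The first inequality of Lemma \ref{lemlocal} now gives
\begin{equation}\label{upper}
\int\chi f(v)v\le8tK^2+8\delta bK^2\le16\,\delta bK^2 .
\end{equation}

\emph{Step 3: a lower bound.} By the second inequality of Lemma \ref{lemlocal} and \eqref{MK},
\[
\int_{\{|v|\le\epsilon M\}}\chi v^2\le\epsilon M\int\chi|v|\le C\epsilon K^2\le\frac{K^2}8
\]
for some $\epsilon\in(0,1)$ independent of $\delta$ and $m$. On the set $\{|v|>\epsilon M\}$ we have $f(v)v\ge(\epsilon M)^{p-2}v^2$. Since $\int\chi v^2\ge K^2/4$,
\[
\int\chi f(v)v\ge\frac{\epsilon^{p-2}}{8(p-1)}\,bK^2 .
\]
This contradicts \eqref{upper} if $\delta<\epsilon^{p-2}/(128(p-1))$.
\end{proof}

\subsection{Proof of Theorem \ref{thmball} for $N\ge4$}

\begin{proposition}\label{prophigh}
Let $p>2$. There are $c,m_0>0$ such that, for $m\ge m_0$ and $0<\mu\le c\,m^{\frac2{p-2}-\beta}$, problem \eqref{P} on $B_1$ has a solution $u\in X_m\cap C^2(\overline{B_1})$ with $\La_m-m\le-\la\le2E(u)/\mu\le\La_m$.
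\end{proposition}

\begin{proof}
Take $\delta$ from Proposition \ref{propapriori}. Let $c^*:=\inf_A\max_AI$, where $A$ runs over the compact symmetric subsets of $X_m\cap S_\mu$ of Krasnoselskii genus at least $D=\dim H$. By Lusternik--Schnirelmann theory \cite[Section II.5]{St}, there is a critical point $u$ at the level $c^*$. Put $e:=\frac12\La_m\mu-c^*$. The choice $A=H\cap S_\mu$ shows that $e\ge0$.

Let $v_0$ be as in Lemma \ref{lemflat}. Every admissible $A$ meets $\R v_0\oplus H^\perp$, because this subspace has codimension $D-1$. At a point $sv_0+w'$ of the intersection we have $|s|\le1$, and the convexity of $F$ gives $F(sv_0+w')\le C|v_0|^p+b\,w'^2$. By \eqref{gap} and $b\le m$,
\[
I(sv_0+w')\ge\tfrac12\La_m\mu-C\|v_0\|_p^p .
\]
Hence $e\le C\|v_0\|_p^p$.

Write the multiplier of $u$ as $\La=\La_m-t$, and let $w=u-\Pi u$. By \eqref{T}, $t\mu=2e+\int G(u)\ge0$. Testing the equation with $w$ gives $\A(w)\le\|f(u)\|_2\|w\|_2$. Then \eqref{gap} and \eqref{f} give
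\[
\A(w)\le\frac1{2m}\|f(u)\|_2^2\le\int F(u).
\]
Consequently $e=\int F(u)-\frac12\A(w)\ge\frac12\int F(u)$. Testing with $u$, we find
\[
t\mu\le\int f(u)u\le p\int F(u)\le2pe\le C\mu\,(\mu m^\beta)^{(p-2)/2}.
\]
If $c$ is small, this gives $t\le\delta^2m=\delta b$. By Proposition \ref{propapriori}, $\|u\|_\infty\le M$, so $u$ solves \eqref{P}. The stated bounds follow from $t\le m$, $e\ge0$ and \eqref{T}.
\end{proof}

For $N\ge4$ we have $p_N=2+2/\beta$. So if $p<p_N$, then $m^{\frac2{p-2}-\beta}\to+\infty$, and Proposition \ref{prophigh} applies to any given $\mu$ for all large $m$. With Lemma \ref{lemR}, this proves Theorem \ref{thmball} for $N\ge4$. \qed

\section{Sign-changing solutions in dimension $N=3$}\label{secthree}

Now $H$ is only two-dimensional, and we move higher in the spectrum. Let $\tau_1\le\tau_2\le\cdots$ be the eigenvalues of $-\Delta$ on $X_m$, with orthonormal eigenfunctions $\psi_j$. Put $\Nc(a):=\#\{j:\tau_j\le a\}$.

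Angular frequencies $3m$ and higher give eigenvalues above $9m^2$. So in spherical coordinates $(r,\vartheta,\theta)$, the eigenfunctions with $\tau_j\le8m^2$ may be taken to be
\[
R_{l,\kappa}(r)T_l(\vartheta)\cos m\theta,\qquad R_{l,\kappa}(r)T_l(\vartheta)\sin m\theta .
\]
Here $l\ge m$, $\kappa$ is a positive zero of $J_{l+1/2}$, the eigenvalue is $\kappa^2\ge l(l+1)$, and
\[
R_{l,\kappa}(r)=\frac{\sqrt2\,J_{l+1/2}(\kappa r)}{\sqrt r\,|J_{l+1/2}'(\kappa)|},\qquad T_l(\vartheta)=\pi^{-1/2}\sin^m\vartheta\ P_{l-m}(\cos\vartheta),
\]
where the $P_k$ are the orthonormal polynomials for the weight $(1-s^2)^m$ on $[-1,1]$. By Sturm comparison, consecutive zeros of $J_{l+1/2}$ are more than $\pi$ apart.

\subsection{Two spectral lemmas}

We use four known estimates.
\begin{itemize}
\item[(a)] On $B_1\subset\R^3$, $\sum_{s\le\sqrt{\la_i(B_1)}\le s+1}\phi_i(x)^2\le Cs^2$ for $s\ge1$ \cite{Sog}.
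\item[(b)] $|J_\nu(s)|\le\nu^{-1/3}$ for $\nu,s>0$ \cite{La}.
\item[(c)] $J_\nu(s)^2+Y_\nu(s)^2\le\frac2\pi(s^2-\nu^2)^{-1/2}$ for $s>\nu\ge\frac12$ \cite[\S13.74]{Wa}.
\item[(d)] $(1-s^2)^{m+1/2}P_k(s)^2\le3m^{1/3}(1+m/k)^{1/6}$ for $|s|\le1$, $k\ge6$, $m\ge1$ \cite{Kr}.
\end{itemize}

\begin{lemma}\label{lemcluster}
For every interval $J\subset[\sqrt2m,\sqrt8m]$ of length at most $1$, we have $\sum_{\sqrt{\tau_j}\in J}\psi_j^2\le Cm^{4/3}$ in $B_1$.
\end{lemma}

\begin{proof}
The sum equals $\sum R_{l,\kappa}^2T_l^2$, where each $l\in[m,3m]$ occurs at most once. By (a) and the addition theorem for spherical harmonics, $\sum(2l+1)R_{l,\kappa}^2\le Cm^2$. So $\sum R_{l,\kappa}^2\le Cm$.

For $g=\sum_{l=m}^{3m}c_lT_l$ we have $g(0)=0$, and hence
\[
g(\vartheta)^2\le2\int_0^\pi|gg'|\le\frac1m\int_0^\pi\Bigl(g'^2+\frac{m^2g^2}{\sin^2\vartheta}\Bigr)\sin\vartheta\,d\vartheta=\frac1{\pi m}\sum l(l+1)c_l^2 .
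\]
By duality, $\sum_{l=m}^{3m}T_l^2\le Cm$.

The differential equations of $R_{l,\kappa}$ and $T_l$ show that their squares attain their maxima where $r\ge1/3$ and $\sin\vartheta\ge1/3$, respectively. If $l\ge6m/5$, then (d) gives $T_l^2\le Cm^{1/3}$. If $l<6m/5$, then the Wronskian identity $|J_\nu'(\kappa)Y_\nu(\kappa)|=2/(\pi\kappa)$, with $\nu=l+\frac12$, and (c) give $J_\nu'(\kappa)^2\ge c/m$. In this case (b) gives $R_{l,\kappa}^2\le Cm^{1/3}$. Splitting the sum at $l=6m/5$ finishes the proof.
\end{proof}

\begin{lemma}\label{lemlevel}
There are $c_0,C_1>0$ independent of $m$, and $a\in(3m^2,5m^2)$, such that
\[
\Nc(a)-\Nc(a-s)\ge c_0s\quad(0\le s\le m^2),\qquad\Nc(a+s)-\Nc(a)\le C_1s\quad(0\le s\le8m^2-a).
\]
\end{lemma}

\begin{proof}
The spacing of the zeros gives $\Nc(8m^2)<C_0m^2$. For $l\le6m/5$ and $s\ge\sqrt3m$, the function $g=\sqrt sJ_{l+1/2}(s)$ solves $g''+(1-l(l+1)s^{-2})g=0$ with a coefficient at least $1/2$. So its zeros there are at most $\sqrt2\pi$ apart. Hence $\Nc(4m^2)-\Nc(3m^2)>2c_0m^2$ for some $c_0>0$.

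Let $a$ maximize the upper semicontinuous function $\Nc(s)-c_0s-C_0(s-4m^2)^+$ on $[2m^2,8m^2]$. Its values on $[2m^2,3m^2]$ and on $[5m^2,8m^2]$ are smaller than its value at $4m^2$. Thus $a\in(3m^2,5m^2)$, and maximality gives both inequalities with $C_1=c_0+C_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmball} for $N=3$}

Here the constants may depend on $\mu$. Fix $M$ by $b=m^2/2$, take $a$ from Lemma \ref{lemlevel}, and put $k=\Nc(a)$.

\emph{Step 1: Galerkin solutions.} For $L\ge\Nc(8m^2)$, apply Lemma \ref{lemselect} to $I$ on $S_\mu\cap\operatorname{span}\{\psi_1,\dots,\psi_L\}$, with $Y=\operatorname{span}\{\psi_1,\dots,\psi_k\}$. We obtain a critical point $u$ with multiplier $\La=a-t$ and $2I(u)\le a\mu$. We also obtain a $(k-1)$-dimensional space $Z$ on which
\[
Q(v):=\int(|\nabla v|^2-\La v^2)\le\int Vv^2,\qquad V:=f'(u)\le b .
\]
The second identity in \eqref{T} still holds. With \eqref{f} it gives
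\begin{equation}\label{budget}
0<\int G(u)\le\mu t,\qquad\|V\|_q^q\le Ct .
\end{equation}
By Lemma \ref{lemlevel} and the min-max principle, $a-2/c_0<\tau_{k-1}\le\La+b$. So $t\le m^2$ and $2m^2\le\La\le5m^2$.

\emph{Step 2: a bound on $t$.} Assume $t\ge8/c_0$ and put $h=\lfloor c_0t/2\rfloor$. By Lemma \ref{lemlevel}, $\tau_j-\La>t/2$ for $j>k-h$. Let $\mathcal J=\{j>k-h:\tau_j\le8m^2\}$.

The functions $v\in Z$ orthogonal to $\psi_1,\dots,\psi_{k-h}$ form a space of dimension at least $h-1$. Split such a $v$ as $v'+v''$, where $v'$ is its component in $\operatorname{span}\{\psi_j:j\in\mathcal J\}$. Since $Q(v'')\ge3m^2\|v''\|_2^2$ and $\int Vv^2\le2\int Vv'^2+m^2\|v''\|_2^2$, we get
\[
Q(v')+2m^2\|v''\|_2^2\le2\int Vv'^2 .
\]
In particular, $v\mapsto v'$ is injective. On $\operatorname{span}\{\psi_j:j\in\mathcal J\}$ the form $Q$ is positive definite, and the nonnegative form $2\int Vv'^2$ has at least $h-1$ eigenvalues $\ge1$ relative to it. Taking the trace,
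\begin{equation}\label{trace}
\frac{c_0t}4\le h-1\le2\sum_{j\in\mathcal J}\frac{\int V\psi_j^2}{\tau_j-\La}.
\end{equation}

For $W=t/2,t,2t,\dots$, let $\varrho_W$ be the sum of $\psi_j^2$ over those $j\in\mathcal J$ with $W<\tau_j-\La\le2W$. Only $O(\log m)$ values of $W$ occur. Lemmas \ref{lemlevel} and \ref{lemcluster} give
\[
\|\varrho_W\|_1\le h+2C_1W\le CW,\qquad\|\varrho_W\|_\infty\le C(1+W/m)\,m^{4/3}.
\]
By H\"older's inequality and \eqref{budget},
\[
\frac1W\int V\varrho_W\le\frac1W\|V\|_q\|\varrho_W\|_1^{1-1/q}\|\varrho_W\|_\infty^{1/q}\le Ct^{1/q}m^{\frac4{3q}}\Bigl(\frac1W+\frac1m\Bigr)^{1/q}.
\]
Summing over $W$ in \eqref{trace}, we find $t\le Cm^{\frac4{3q}}+Ct^{1/q}m^{\frac1{3q}}\log m$. Hence, whether or not $t\ge8/c_0$,
\[
t\le Cm^{\frac4{3q}}+Cm^{\frac1{3(q-1)}}(\log m)^{\frac q{q-1}} .
\]
The inequality $\frac4{3q}<2q-2$ is equivalent to $(p-2)^2<3p$, that is, to $p<p_3$. The inequality $\frac1{3(q-1)}<2q-2$ is equivalent to $(p-2)^2<24$, which then holds too. So $t=o(m^{2q-2})$, uniformly in $L$.

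\emph{Step 3: removing the truncation.} Let $L\to\infty$. The Galerkin solutions are bounded in $H_0^1$. A subsequence converges, weakly in $H_0^1$ and strongly in $L^2$, to a solution $u\in X_m\cap S_\mu$ of \eqref{T} with
\begin{equation}\label{small}
2m^2\le\La\le\frac2\mu I(u)\le5m^2,\qquad\int G(u)=o(m^{2q-2}).
\end{equation}
Suppose $K:=\|u\|_\infty>M$. By Lemma \ref{lemrho} there is a point $x_2$ with $|z_2|\ge1/3$ and $|u(x_2)|\ge cK$. By \eqref{mv}, the mean of $u^2$ over $B_{1/(10m)}(x_2)$ is at least $cK^2$. Since $|u|\le K$, we have $|u|\ge cK$ on a subset of this ball of measure at least $cm^{-3}$. The $2m$ images of the ball under the powers of $\Ro_{\pi/m}$ are disjoint. So by \eqref{f},
\[
\int G(u)\ge cM^pm^{-2}\ge cm^{2q-2},
\]
which contradicts \eqref{small} for large $m$. Thus $\|u\|_\infty\le M$, and $u$ is the required solution. \qed

\section{Mass and Morse index on general domains}\label{secindex}

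\begin{proof}[Proof of Theorem \ref{thmindex}(i)]
We may assume that $k:=\ind(u)$ is finite. Since $Q_u(u)<0$, we have $k\ge1$. As is customary in Morse index estimates (see \cite{BL2}), we use cut-offs of $u$. For a bounded Lipschitz function $\varphi$, testing \eqref{P} with $u\varphi^2$ gives
\[
Q_u(u\varphi)=\int u^2|\nabla\varphi|^2-(p-2)\int|u|^p\varphi^2 .
\]
Given a cube $K$ of side $s$, let $3K$ be the concentric cube of side $3s$. Choose $0\le\varphi_K\le1$ equal to $1$ on $K$, vanishing outside $3K$, with $|\nabla\varphi_K|\le1/s$. Call $K$ \emph{good} if $Q_u(u\varphi_K^q)\ge0$, and \emph{bad} otherwise. For a good cube,
\[
\int|u|^p\varphi_K^{2q}\le Cs^{-2}\int u^2\varphi_K^{2q-2}\le Cs^{-2}\Bigl(\int|u|^p\varphi_K^{2q}\Bigr)^{2/p}|\Omega\cap3K|^{1/q}.
\]
Thus $\int_K|u|^p\le Cs^{-2q}|\Omega\cap3K|$, and by H\"older's inequality
\begin{equation}\label{good}
\int_Ku^2\le Cs^{-N\alpha}|\Omega\cap3K| .
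\end{equation}
A grid of cubes splits into $3^N$ families, in each of which the tripled cubes do not overlap. So every grid contains at most $3^Nk$ bad cubes.

Start with a grid of side $s=(|\Omega|/k)^{1/N}$, and repeatedly divide each bad cube into $2^N$ equal cubes. Each later generation has at most $6^Nk$ cubes, so the good cubes obtained cover almost all of $\R^N$. Summing \eqref{good} and using $\alpha<1$,
\[
\mu\le Cs^{-N\alpha}|\Omega|+Ck\sum_{i\ge1}(2^{-i}s)^{N(1-\alpha)}\le C|\Omega|^{1-\alpha}k^\alpha .\qedhere
\]
\end{proof}

For part (ii) we recall a consequence of the Cwikel--Lieb--Rozenblum and Lieb--Thirring inequalities \cite[Chapter 4]{FLW}. Let $q>1$, $q\ge N/2$, $a>0$ and $0\le U\in L^q(\R^N)$. Then the number of eigenvalues of $-\Delta-U$ below $-a$ is at most
\begin{equation}\label{LT}
C(N,q)\,a^{N/2-q}\int U^q .
\end{equation}
The condition $q\ge N/2$ is the same as $p\le2^*$.

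\begin{proof}[Proof of Theorem \ref{thmindex}(ii)]
Write $\la_k=\la_k(\Omega)$. By domain monotonicity, $\la_k$ is comparable to $k^{2/N}$. Put $T=q\mu\la_k$. Choose a smooth concave nondecreasing $g\le2T$ with $g(s)=s$ on $[0,T]$. Then $\tau(s):=(g(s)/s)^{1/q}$ is nonincreasing and equals $1$ on $[0,T]$. Define
\[
\Phi(u)=\frac12\|\nabla u\|_2^2-\frac1p\int_0^{\|u\|_p^p}\tau,\qquad\Gamma(s)=s\tau(s)-\frac2p\int_0^s\tau .
\]
Note that $\Gamma(0)=0$, $\Gamma'=\tau^{1-q}g'/q\ge0$ and $\Gamma(T)=\mu\la_k$.

Let $Y_L=\operatorname{span}\{\phi_1,\dots,\phi_L\}$. For $L\ge k$, apply Lemma \ref{lemselect} to $\Phi$ on $S_\mu\cap Y_L$, with $Y=Y_k$. Let $u_L$ be the critical point, $\La$ its multiplier, $s=\|u_L\|_p^p$ and $V=\tau(s)|u_L|^{p-2}$. Then
\begin{equation}\label{level}
\La\mu+\Gamma(s)=2\Phi(u_L)\le\mu\la_k,\qquad\int V^q=g(s)\le2T .
\end{equation}
As $\tau'\le0$, the rank-one term in $\Phi''$ is nonnegative. So on a space of dimension $k-1$,
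\[
\|\nabla v\|_2^2-(p-1)\int Vv^2\le\La\|v\|_2^2 .
\]

Put $j=\lfloor k/2\rfloor$, $a=\la_j/2$ and $U=2(p-1)V$. The quantity \eqref{LT} is at most $C\mu k^{1-\alpha}\le k/4$ if $c$ is small. Hence $\|\nabla v\|_2^2-\int Uv^2\ge-a\|v\|_2^2$ on a subspace of the above space of dimension at least $j$. On that subspace, $\|\nabla v\|_2^2\le(2\La+a)\|v\|_2^2$. The min-max principle gives $\La\ge\la_j/4$, which exceeds $\la_1$ for $k\ge k_0$.

By \eqref{level}, $\La\le\la_k$ and $s<T$. So $\Phi=E$ near $u_L$, and $u_L$ is bounded in $H_0^1$. Moreover, the form $Q_{u_L}$, with $\la=-\La$, has index at most $k$ on $Y_L$.

Along a subsequence, the multipliers converge, and $u_L\to u$ weakly in $H_0^1$, strongly in $L^2$ and almost everywhere. Then $u$ solves \eqref{P} with $-\la>\la_1$. Testing with $\phi_1>0$ shows that $u$ changes sign. Finally, suppose $Q_u$ is negative definite on a space of dimension $k+1$. By density we may take this space inside some $Y_{L_0}$. Since $|u_L|^{p-2}\rightharpoonup|u|^{p-2}$ in $L^q$, the form $Q_{u_L}$ is then negative definite on it for large $L$, a contradiction. Thus $\ind(u)\le k$.
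\end{proof}

\end{document}
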